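\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\Q}{\mathscr Q}
\newcommand{\Core}{\mathscr C}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{\mathbf X}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\TT}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\om}{\overline{\mu}}
\newcommand{\wt}{\widetilde}

\title{\large\bf A short proof of the stability of heat kernel estimates\\ under generalized Feynman--Kac perturbations}
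\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Kim and Kuwae proved that heat kernel estimates which are stable under bounded changes of a Dirichlet form also survive a generalized Feynman--Kac perturbation, provided a spectral quantity is positive. They also proved a converse. We give a short proof under the same hypotheses on the perturbation. No gauge theorem, Girsanov theorem or Feynman--Kac formula is quoted. We bound the gauge by stopping the process at a rate adapted to the gauge itself, and we obtain every relation between forms and functionals from one integration by parts.
\end{abstract}

\section{Introduction and results}

Consider a regular Dirichlet form $(\E,\F)$ on $L^2(E;\m)$, where the metric space $(E,d)$ is locally compact and separable and the Radon measure $\m$ has full support. Let $\X=(\Omega,\mathscr M_t,X_t,\zeta,\PP_x)$ be an associated Hunt process on the one-point compactification $E_\partial$, with transition function $P_t$. Our terminology is that of \cite{FOT}.

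\emph{We assume throughout that $\X$ is transient, that $X_{\zeta-}=\partial$ a.s.\ on $\{\zeta<\infty\}$, and that $P_t(x,\cdot)\ll\m$ for all $t>0$ and $x\in E$. The last condition is called {\bf (AC)}.} Irreducibility, which is assumed in \cite{KKK}, will not be needed.

Write $[f](x,y):=f(x)-f(y)$. The Beurling--Deny formula reads
\[
\E(f,g)=\frac12\mu^c_{\br{f,g}}(E)+\int_{E\times E}[f][g]\,\dd J,
\qquad J(\dd x\,\dd y)=\frac12N(x,\dd y)\mu_H(\dd x),
\]
where $(N,H)$ is a L\'evy system of $\X$. We put $N(G)(x):=\int_EG(x,y)N(x,\dd y)$, and suppose that $J$ has a density with respect to $\m\otimes\m$. A Dirichlet form $(\wt\E,\F)$ on $L^2(E;\wt\m)$ is \emph{comparable with $\E$} if the two reference measures, the two strongly local parts and the two jump densities agree within a constant factor.

By a \emph{kernel} of a symmetric semigroup we mean a non-negative density with respect to the reference measure which is symmetric and satisfies the Chapman--Kolmogorov equation, all almost everywhere. It is a kernel \emph{in the strict sense} if it is Borel in $(t,x,y)$ and these properties hold at every point. Under {\bf (AC)}, $\X$ has a kernel $p_t(x,y)$ in the strict sense.

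Fix $\TT\subset[0,\infty[^{\,2}$ and non-negative measurable functions of the form
\[
\phi_i(t,x,y)=a_i(t,x)\,b_i(t,d(x,y)),\qquad i=1,2.
\]
The symbol $\lesssim$ denotes inequality up to a constant factor for all $t,x,y$, and $\simeq$ denotes inequality in both directions. The symbol $\precsim$ allows in addition the replacement of $b_i(t,r)$ by $b_i(t,c_ir)$ for a constant $c_i>0$. ``On $\TT$'' means ``for $(t,d(x,y))\in\TT$''. The two stability assumptions are the following.
\begin{itemize}
\item[{\bf (A.1)}] Every Dirichlet form comparable with $\E$, including $\E$ itself, has a heat kernel with $\wt p_t(x,y)\precsim\phi_2(t,x,y)$ on $\TT$, for $\m$-a.e.\ $x,y$.
\item[{\bf (A.2)}] Every such form has a heat kernel in the strict sense with $\phi_1(t,x,y)\precsim\wt p_t(x,y)\precsim\phi_2(t,x,y)$ on $\TT$.
\end{itemize}

We turn to the perturbation. Let $\mu=\mu_1-\mu_2$ be a difference of smooth measures in the strict sense, with additive functional $A^\mu$. Let $F=F_1-F_2$, where the $F_i\ge0$ are bounded symmetric Borel functions that vanish on the diagonal and at $\partial$, and put $A^F_t:=\sum_{0<s\le t}F(X_{s-},X_s)$. Let $u\in\F_\loc$ be bounded, finely continuous, nearly Borel, and strictly quasi-continuous on $E_\partial$. Its energy measure $\mu_{\br u}=\mu^c_{\br u}+N([u]^2)\mu_H$ will have a bounded potential. Then, by \cite[Theorem 6.2]{KKT},
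\[
u(X_t)-u(X_0)=M^u_t+N^u_t,\qquad t\ge0,\quad\PP_x\text{-a.s.\ for every }x\in E.
\]
Here $M^u$ is a square integrable martingale additive functional whose bracket $\br{M^u}$ has Revuz measure $\mu_{\br u}$, and $N^u$ is continuous and locally of zero energy. The generalized Feynman--Kac semigroup is
\[
P^A_tf(x):=\EE_x[e^{A_t}f(X_t)],\qquad A:=N^u+A^\mu+A^F.
\]
Define $\om:=\om_1-\om_2$ by
\[
\om_1:=\mu_1+\tfrac12\mu^c_{\br u}+N\big(e^{F+[u]}-1-F-[u]+F_1\big)\mu_H,\qquad
\om_2:=\mu_2+N(F_2)\mu_H.
\]
With $\Core$ a special standard core of $(\E,\F)$, put
\begin{gather*}
\Q(f,f):=\E(f,f)+\E(u,f^2)-\int_Ef^2\dd\mu-2\int_{E\times E}f(x)f(y)\big(e^{F(x,y)}-1\big)\dd J,\\
\lambda^\Q(\om_1):=\inf\Big\{\Q(f,f)\;\Big|\;f\in\Core,\ \int_Ef^2\dd\om_1=1\Big\}.
\end{gather*}

For Brownian motion on a manifold and $A=A^\mu$, Takeda \cite{T07} characterized the stability of the Li--Yau estimate by a spectral condition of this kind. Devyver \cite{D} gave an analytic treatment on manifolds, and Wada \cite{W} dealt with stable-like processes. The general result is due to Kim, Kim and Kuwae. Their hypothesis, which we assume from now on, is
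\begin{equation}\label{hyp}
\nu_1:=\mu_1+N(e^{F_1}-1)\mu_H\in S^1_{N\!K_1},\qquad
\mu_{\br u}\in S^1_{N\!K_\infty},\qquad \om_2\in S^1_{D_0}.
\end{equation}
The three classes are recalled in Definition \ref{classes}.

\begin{thm}[{\cite[Theorem 1.3]{KKK}}]\label{main}
Under \eqref{hyp} the following hold.
\begin{enumerate}
\item[\rm(1)] If $\lambda^\Q(\om_1)>0$ and {\bf (A.1)} holds, then $(P^A_t)$ has a kernel with $p^A_t(x,y)\precsim\phi_2(t,x,y)$ on $\TT$, for $\m$-a.e.\ $x,y$.
\item[\rm(2)] If $\lambda^\Q(\om_1)>0$ and {\bf (A.2)} holds, then $(P^A_t)$ has a kernel in the strict sense with $\phi_1(t,x,y)\precsim p^A_t(x,y)\precsim\phi_2(t,x,y)$ on $\TT$.
\item[\rm(3)] If $(P^A_t)$ has a kernel in the strict sense with $p^A_t(x,y)\lesssim p_t(x,y)$, then $\lambda^\Q(\om_1)>0$. In particular, when {\bf (A.2)} holds with $\TT=[0,\infty[^{\,2}$ and $\phi_1\simeq\phi_2$, the bound $p^A_t(x,y)\lesssim\phi_2(t,x,y)$ gives $\lambda^\Q(\om_1)>0$.
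\end{enumerate}
\end{thm}

\begin{rem}\label{reading}
Two conventions are implicit in the proof in \cite{KKK}, and we keep them.
\begin{enumerate}
\item[(i)] A kernel in the strict sense belongs to a process, and not only to its form. Assumption {\bf (A.2)} is understood to apply to a Hunt process that has a comparable form and arises from $\X$ by a change of measure at every starting point.
\item[(ii)] The last sentence of (3) is treated there as a special case of the first. This presumes that the dilation $c_1$ in the lower bound for $p_t$ has been absorbed into $\phi_1$, so that $\phi_1\lesssim p$. Corollary \ref{monotone} removes this normalization when $b_1(t,\cdot)$ is non-increasing. We do not assert that sentence for a $b_1$ which is neither normalized nor monotone. No other part of the theorem is affected.
\end{enumerate}
\end{rem}

It is convenient to replace $e^{A}$ by the semimartingale
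\[
Z_t:=e^{u(X_0)-u(X_t)}e^{A_t}=\exp\big(-M^u_t+A^\mu_t+A^F_t\big),
\]
and to call $h(x):=\EE_x[Z_\infty]$ the \emph{gauge}; thus $h(\partial)=1$. For a bounded quasi-continuous function $w$, put $\m_w:=e^{-2w}\m$ and
\begin{equation}\label{Ew}
\E^w(f,g):=\frac12\int_Ee^{-2w}\dd\mu^c_{\br{f,g}}+\int_{E\times E}[f][g]\,e^{F(x,y)-w(x)-w(y)}\dd J.
\end{equation}
The weights are bounded above and away from zero. Hence $(\E^w,\F)$ is a regular Dirichlet form on $L^2(E;\m_w)$, without killing part and comparable with $\E$. Theorem \ref{main} follows quickly from the next result.

\begin{thm}\label{equiv}
Under \eqref{hyp} the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\lambda^\Q(\om_1)>0$.
\item[\rm(b)] For $\m$-a.e.\ $x$, the measure $R^A(x,\cdot):=\int_0^\infty P^A_t(x,\cdot)\,\dd t$ is $\sigma$-finite.
\item[\rm(c)] The gauge $h$ is bounded.
\end{enumerate}
In this case $w:=u-\log h$ is bounded, Borel and quasi-continuous. Moreover, $f\mapsto e^wP^A_t(e^{-w}f)$ is the transition function of a Hunt process $\wt\X$ with Dirichlet form $(\E^w,\F)$ on $L^2(E;\m_w)$, and $\wt\PP_x$ is equivalent to $\PP_x$ for every $x$.
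\end{thm}

These equivalences are essentially \cite[Theorem 3.3]{KKK}, and our contribution is the proof. In \cite{KKK}, the equivalence of (a) and (c) is imported from the long paper \cite{KKuK}, which builds on \cite{KK}. The process then undergoes three Girsanov transforms. This requires a theorem identifying the transformed forms, the transfer of the classes in \eqref{hyp} to the transformed processes, and a Fukushima decomposition of the gauge in the strict sense, obtained by approximation. We need none of these steps, because every estimate is made under the original laws $\PP_x$.

Our argument has two parts. First, if the process is stopped at rate $k_n(X_t)$, where $k_n\uparrow\infty$ almost everywhere \emph{in any manner}, then the stopped value of $Z$ has bounded expectation for large $n$. The choice $k_n=ng$ shows that $h$ is finite almost everywhere, and the choice $k_n=n\mathbf 1_{\{h\le n\}}$ shows that it is bounded. Second, one integration by parts (Lemma \ref{ito}) proves (a)$\Rightarrow$(b), identifies the form of $\wt\X$, and proves (c)$\Rightarrow$(a).

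Several ingredients are borrowed. The Doob transform by a bounded positive solution is the method of \cite{T07,D,KKK}. Applying Khasminskii's lemma where the gauge is large is the usual idea behind gauge theorems \cite{CR,CS,C}; see \cite{G} for Stieltjes exponentials and \cite{C,T02} for the spectral criterion. For constant rates, Lemma \ref{rate} is the inclusion of the Green-tight classes in the (extended) Kato class \cite[Lemma 4.4]{KK}; compare \cite[Section 2]{KM}. A weight $g$ depending on the starting point is used in \cite{KKK} for a time change. The factorization of $e^A$ used in Section \ref{proofs} and forms of the type \eqref{Ew} come from \cite{CZ,KK}. Applying It\^o's formula to the solution of a resolvent equation is a standard way to identify a semigroup; compare \cite{CFKZ}.

Section \ref{prelim} lists the facts we quote and extracts the one property of Green-tight measures that we use. Section \ref{gaugesec} proves (b)$\Rightarrow$(c). Section \ref{proofs} completes both proofs, and Section \ref{examples} treats monotone profiles.

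Elements of the extended Dirichlet space $\F_e$ are taken quasi-continuous, and $\F_{b,c}$ denotes the bounded elements of $\F$ with compact support. Functions other than $u$, $w$ and $h$ are set to $0$ at $\partial$. The positive constants $c,C$ may change from line to line.

\section{Preliminaries and Green-tight measures}\label{prelim}

For a measure $\nu$ that is smooth in the strict sense, put $R\nu(x):=\EE_x[A^\nu_\infty]$. For a function $k\ge0$ we write $A^k_t:=\int_0^tk(X_s)\dd s$ and $Rk:=R(k\m)$. By transience \cite[Section 1.5]{FOT}, there is a bounded, integrable, strictly positive Borel function $g_0$ with
\begin{equation}\label{trans}
\Big(\int_E|f|g_0\,\dd\m\Big)^2\le\E(f,f)\quad(f\in\F),\qquad Rg_0<\infty\quad\m\text{-a.e.}
\end{equation}

Let $(\check\E,\check\F)$ be the Dirichlet form of the time change of $\X$ by $A^\nu$. By \cite[Theorem 6.2.1]{FOT}, $\check\F$ consists of the elements of $L^2(\nu)$ that agree $\nu$-a.e.\ with some $f\in\F_e$, and then $\check\E(f,f)\le\E(f,f)$. Let $\rho\in\check\F$ be the $1$-resolvent, for the time changed process, of a fixed bounded strictly positive function in $L^1(\nu)$. For open $G$ put
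\[
C^\nu(G):=\inf\Big\{\check\E(f,f)+\int_Ef^2\dd\nu\;\Big|\;f\in\check\F,\ f\ge\rho\ \ \nu\text{-a.e.\ on }G\Big\},
\]
and for any set $B$ let $C^\nu(B)$ be the infimum of $C^\nu(G)$ over open $G\supset B$. We write $\sigma_B$ for the hitting time of $B$.

\begin{df}[\cite{KK,KKK}]\label{classes}
A smooth measure $\nu$ in the strict sense is \emph{Green-bounded}, written $\nu\in S^1_{D_0}$, if $R\nu$ is bounded. For such $\nu$ and $\varepsilon>0$, consider the following condition: there are a closed set $K$ and $\delta>0$ such that
\begin{equation}\label{tight}
\sup_{x\in E}\EE_x\big[A^\nu_{\sigma_{K\setminus B}}\big]<\varepsilon\quad\text{for each Borel set }B\subset K\text{ with }C^\nu(B)<\delta.
\end{equation}
We write $\nu\in S^1_{N\!K_1}$ if it holds for $\varepsilon=1$, and $\nu\in S^1_{N\!K_\infty}$ if it holds for every $\varepsilon>0$.
\end{df}

Since $0\le e^z-1-z\le Cz^2$ on bounded intervals, we have $\om_1\le C(\nu_1+\mu_{\br u}+\om_2)$. So $\om_1$ is Green-bounded.

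We use the following four standard facts. Their statements about paths hold $\PP_x$-a.s.\ for quasi-every (q.e.) $x$.
\begin{itemize}
\item[{\bf (P1)}] A Green-bounded measure $\nu$ is Radon, and $\int f^2\dd\nu\le\|R\nu\|_\infty\E(f,f)$ for $f\in\F_e$ \cite[Theorem 3.1]{SV}.

\item[{\bf (P2)}] Let $f\in\F$, and let $w\in\F_\loc$ be quasi-continuous. On $[0,\zeta[$, the process $w(X_t)$ is right continuous with left limits $w(X_{t-})$. On $\{\zeta<\infty\}$, $f(X_t)\to0$ as $t\uparrow\zeta$. Fukushima's decomposition $f(X)-f(X_0)=M^f+N^f$ holds. The continuous part $M^{w,c}$ is defined on $[0,\zeta[$ by localization, and $\br{M^{w,c},M^{f,c}}$ has Revuz measure $\mu^c_{\br{w,f}}$. These measures obey the Leibniz and chain rules \cite[Sections 3.2, 4.2, 5.2, 5.3, 5.5]{FOT}.

\item[{\bf (P3)}] Let $f\in\F$, and let $\eta$ be a difference of Radon measures charging no exceptional set. If $\E(f,g)=\int g\,\dd\eta$ for all $g\in\F_{b,c}$, then $N^f=-A^\eta$ on $[0,\zeta[$ \cite[Theorem 5.4.2 and Corollary 5.4.1]{FOT}.

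\item[{\bf (P4)}] A bounded excessive function $v$ is Borel and quasi-continuous, and lies in $\F_\loc$. The process $v(X)$ is a c\`adl\`ag supermartingale whose continuous martingale part on $[0,\zeta[$ is $M^{v,c}$.
\end{itemize}
We recall why {\bf (P4)} holds. By {\bf (AC)}, $v=\lim_{t\downarrow0}P_tv$ is Borel; the same argument shows that $u$ is Borel. For a relatively compact open set $G$, the function $v_G:=v\wedge\|v\|_\infty\EE_\cdot[e^{-\sigma_G}]$ equals $v$ on $G$, is $1$-excessive, and is dominated by a $1$-excessive element of $\F$. Hence $v_G$ is a quasi-continuous element of $\F$ and a $1$-potential \cite[Lemma 2.3.2, Theorems 2.2.1 and 4.2.2]{FOT}. By {\bf (P3)}, its Fukushima decomposition is its semimartingale decomposition. Finally, $v(X)=v_G(X)$ before the exit from $G$.

\medskip
Let $\xi$ be an exponential variable of mean one, independent of $\X$. For a bounded Borel function $k\ge0$, put $T(k):=\inf\{t\mid A^k_t>\xi\}\in\,]0,\infty]$. For each fixed value of $\xi$ this is a stopping time. Given the path, the event $\{T(k)\ge t\}$ has probability $e^{-A^k_t}$. By a \emph{rate sequence} we mean an increasing sequence of bounded Borel functions $k_n\ge0$ that tends to $\infty$ $\m$-a.e.

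\begin{lem}\label{rate}
For every rate sequence $(k_n)$, the limit $\lim_n\sup_x\EE_x[A^\nu_{T(k_n)}]$ is less than $1$ if $\nu\in S^1_{N\!K_1}$, and equals $0$ if $\nu\in S^1_{N\!K_\infty}$.
\end{lem}

\begin{proof}
We show that \eqref{tight} makes the limit less than $\varepsilon$. Put
\[
v_n(x):=\EE_x\big[A^\nu_{T(k_n)}\big]=\EE_x\int_0^\infty e^{-A^{k_n}_t}\dd A^\nu_t.
\]
By {\bf (AC)}, $A^{k_n}_t\uparrow\infty$ for all $t>0$, $\PP_x$-a.s.\ for every $x$. So $v_n\downarrow0$ everywhere. The Markov property gives $v_n=R\nu-R(k_nv_n)$, a difference of bounded excessive functions. By {\bf (P4)} there is a nest of compact sets $K_j$ on each of which all the $v_n$ are continuous.

Regard $\rho$ as an element of $\F_e$. Since $(K_j)$ is a nest, there are $f_j\in\F$ vanishing q.e.\ off $K_j$ with $\E(\rho-f_j,\rho-f_j)\to0$. Using $\rho-f_j$ as a test function, we get from {\bf (P1)}
\[
C^\nu(E\setminus K_j)\le(1+\|R\nu\|_\infty)\,\E(\rho-f_j,\rho-f_j)\longrightarrow0.
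\]
Fix $j$ so large that \eqref{tight} applies to $B=K\setminus K_j$. The strong Markov property at the hitting time of the compact set $K':=K\cap K_j$ gives
\[
\sup_Ev_n\le\sup_{x\in E}\EE_x\big[A^\nu_{\sigma_{K'}}\big]+\sup_{K'}v_n.
\]
The first term is less than $\varepsilon$, and the second tends to $0$ by Dini's theorem.
\end{proof}

\section{Gaugeability and subcriticality}\label{gaugesec}

By \eqref{hyp}, under every $\PP_x$ the martingale $M^u$ is bounded in $L^2$, and the variables $A^{\mu_i}_\infty$ and $A^{F_i}_\infty$ are integrable. Thus $\log Z_t$ converges a.s.\ and in $L^1$ as $t\to\infty$. In particular $\inf_tZ_t>0$ a.s., and $Z_\infty=Z_t\cdot Z_\infty\circ\theta_t$.

\begin{lem}\label{khas}
For every rate sequence $(k_n)$ there is an $n$ with $\sup_x\EE_x[Z_{T(k_n)}]<\infty$.
\end{lem}

\begin{proof}
For $p>1$ put $\beta_p:=pe^{(p-1)\|F_1\|_\infty}$, so that $e^{pF_1}-1\le\beta_p(e^{F_1}-1)$. By Lemma \ref{rate} we can fix $p$ so close to $1$ that
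\[
\beta_p\lim_n\sup_x\EE_x\big[A^{\nu_1}_{T(k_n)}\big]<1.
\]
Let $q$ be the conjugate exponent. The jumps of $M^u$ are bounded, and $e^z-1-z\le Cz^2$ for bounded $z$. So It\^o's formula gives a constant $c$ for which $U:=\exp(-qM^u-qc\br{M^u})$ is a supermartingale. Put
\[
V:=\exp\big(pA^{\mu_1}+pA^{F_1}+pc\br{M^u}\big).
\]
Then $Z\le U^{1/q}V^{1/p}$. With $T=T(k_n)$, H\"older's inequality and optional stopping give $\EE_x[Z_T]\le\EE_x[V_T]^{1/p}$.

The rest is Khasminskii's argument. We have $\dd V_t=V_{t-}\dd B_t$ for the increasing additive functional
\[
B_t:=pA^{\mu_1}_t+\sum_{0<s\le t}(e^{pF_1}-1)(X_{s-},X_s)+pc\br{M^u}_t.
\]
By the L\'evy system formula, $\EE_x[B_T]\le\beta_p\EE_x[A^{\nu_1}_T]+pc\,\EE_x[\br{M^u}_T]$. Lemma \ref{rate} for $\mu_{\br u}$ now shows that $\vartheta:=\sup_x\EE_x[B_T]<1$ for large $n$. Iterating the equation for $V$, we obtain
\[
\EE_x[V_T]=1+\sum_{j\ge1}\EE_x\int_{0<t_1<\dots<t_j}e^{-A^{k_n}_{t_j}}\,\dd B_{t_1}\cdots\dd B_{t_j}\le\sum_{j\ge0}\vartheta^j<\infty.
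\]
Here we integrate out $t_j,t_{j-1},\dots$ in turn. By the strong Markov property, each integration costs a factor of at most $\vartheta$.
\end{proof}

\begin{pr}\label{gauge}
If $R^A(x,\cdot)$ is $\sigma$-finite for $\m$-a.e.\ $x$, then $h$ is bounded on $E$.
\end{pr}

\begin{proof}
For bounded $k\ge0$ put $h_k(x):=\EE_x[Z_\infty e^{-A^k_\infty}]$. Then
\begin{equation}\label{ZT}
\EE_x[Z_{T(k)}]=h_k(x)+\EE_x\int_0^\infty Z_te^{-A^k_t}k(X_t)\,\dd t.
\end{equation}

\emph{Step 1: $h<\infty$ $\m$-a.e.} Fix $x$ for which $R^A(x,\cdot)$ is $\sigma$-finite. Since $u$ is bounded, there is a Borel function $0<g\le1$ with $\EE_x\int_0^\infty Z_tg(X_t)\dd t<\infty$. As $\inf_tZ_t>0$, this forces $A^g_\infty<\infty$ $\PP_x$-a.s. By \eqref{ZT} and Lemma \ref{khas}, $h_k$ is bounded for some $k=ng$. Multiply the identity
\[
1=e^{-A^k_\infty}+\int_0^\infty k(X_t)e^{-(A^k_\infty-A^k_t)}\dd t
\]
by $Z_\infty$ and apply the Markov property at time $t$. This gives
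\[
h(x)=h_k(x)+n\,\EE_x\int_0^\infty Z_t\,(gh_k)(X_t)\,\dd t<\infty.
\]

\emph{Step 2: $h$ is bounded.} By Step 1 there are increasing Borel sets $E_n\subset\{h\le n\}$ whose union has full measure. Apply Lemma \ref{khas} to the rate sequence $n\mathbf 1_{E_n}$, and let $k=n\mathbf 1_{E_n}$ be the rate it provides. This time multiply
\[
1=e^{-A^k_\infty}+\int_0^\infty k(X_t)e^{-A^k_t}\dd t
\]
by $Z_\infty$. Since $kh\le nk$, the Markov property and \eqref{ZT} give, for every $x\in E$,
\[
h(x)=h_k(x)+\EE_x\int_0^\infty Z_te^{-A^k_t}(kh)(X_t)\,\dd t\le n\sup_y\EE_y[Z_{T(k)}]<\infty.\qedhere
\]
\end{proof}

\begin{lem}\label{logh}
If $h$ is bounded, then $\log h$ is a difference of two bounded excessive functions.
\end{lem}

\begin{proof}
We have $\EE_x[\log Z_t]\ge-\EE_x[A^{\om_2}_t]$ for $t\in[0,\infty]$. Jensen's inequality with $t=\infty$ shows that $v:=\log h+R\om_2$ is non-negative, and $v$ is bounded by assumption. The Markov property gives
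\begin{equation}\label{mart}
Z_th(X_t)=\EE_x[Z_\infty\mid\mathscr M_t].
\end{equation}
Taking expectations and using Jensen's inequality again, we get
\[
\log h\ge P_t\log h-(R\om_2-P_tR\om_2),
\]
that is, $P_tv\le v$. By \eqref{mart} and Blumenthal's zero-one law, $h(X_t)\to h(x)$ in $\PP_x$-probability as $t\downarrow0$. So $P_tv\to v$, and $v$ is excessive.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{equiv}}\label{proofs}

Let $w\in\F_\loc$ be bounded and quasi-continuous. On each relatively compact open set, $w$ agrees with a bounded element of $\F$. Hence multiplication by $e^w$ is a bijection of $\F_{b,c}$. For a difference $\kappa$ of Green-bounded measures, put
\[
\E^{w,\kappa}(f,g):=\E^w(f,g)+\int_Efg\,e^{-2w}\dd\kappa,\qquad f,g\in\F.
\]
By {\bf (P1)} this form is continuous on $\F$. If $\kappa\ge0$, it is a Dirichlet form on $L^2(E;\m_w)$.

The form $\Q$ is of this type:
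\begin{equation}\label{Q}
\Q(f,f)=\E^{u,-\om}(e^uf,e^uf),\qquad f\in\Core.
\end{equation}
Indeed, by the Leibniz and chain rules,
\[
e^{-2u}\mu^c_{\br{e^uf}}=\mu^c_{\br f}+\mu^c_{\br{u,f^2}}+f^2\mu^c_{\br u},
\]
and by expanding the square,
\begin{align*}
[e^uf]^2e^{F-u(x)-u(y)}={}&[f]^2+[u][f^2]-2f(x)f(y)(e^F-1)\\
&+f(x)^2\big(e^{F+[u]}-1-[u]\big)+f(y)^2\big(e^{F-[u]}-1+[u]\big).
\end{align*}
Integrating these identities gives \eqref{Q}, because $J$ is symmetric and
\begin{equation}\label{mubar}
\om=\mu+\tfrac12\mu^c_{\br u}+N\big(e^{F+[u]}-1-[u]\big)\mu_H.
\end{equation}

Since $X_{\zeta-}=\partial$ on $\{\zeta<\infty\}$, truncated exit times from relatively compact open sets give bounded stopping times $S_n<\zeta$ with $S_n\uparrow\zeta$. A local martingale on $[0,\zeta[$ means a process reduced by such a sequence. We call $L$ a \emph{$w$-density} if the following hold under $\PP_x$ for q.e.\ $x$:
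\begin{itemize}
\item $L$ is a positive local martingale on $[0,\zeta[$ with $L_0=1$;
\item on $[0,\zeta[$, $\log L$ is a semimartingale with continuous martingale part $-M^{w,c}$ and jumps $(F+[w])(X_{t-},X_t)$.
\end{itemize}
The process $\log Z$ has the second property with $w=u$. By It\^o's formula,
\[
\int_0^t\frac{\dd Z_s}{Z_{s-}}=-M^u_t+A^\mu_t+\tfrac12\br{M^{u,c}}_t+\sum_{0<s\le t}\big(e^{F+[u]}-1-[u]\big)(X_{s-},X_s),\qquad t<\zeta.
\]
By \eqref{mubar}, the right side differs from $A^{\om}$ by a local martingale. Hence
\begin{equation}\label{Y}
Y:=Ze^{-A^{\om}}\ \text{ is a $u$-density}.
\end{equation}

\begin{lem}\label{ito}
Let $L$ be a $w$-density, let $\kappa$ be a difference of Green-bounded measures, and put $W:=Le^{-A^\kappa}$. For $\alpha>0$ and bounded Borel $\psi\ge0$ in $L^2(E;\m)$, put
\[
G^W_\alpha\psi(x):=\EE_x\int_0^\zeta e^{-\alpha t}W_t\psi(X_t)\,\dd t.
\]
\begin{enumerate}
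\item[\rm(1)] Suppose that $0\le f\in\F$ satisfies
\begin{equation}\label{res}
\E^{w,\kappa}(f,g)+\alpha(f,g)_{\m_w}=(\psi,g)_{\m_w},\qquad g\in\F.
\end{equation}
Then $G^W_\alpha\psi\le f$ q.e.
\item[\rm(2)] If $\kappa\ge0$ and $W$ is dominated by a uniformly integrable martingale, then $G^W_\alpha$ is the resolvent of $(\E^{w,\kappa},\F)$ on $L^2(E;\m_w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put
\[
\gamma:=\mu^c_{\br{w,f}}+N\big((e^{F+[w]}-1)[f]\big)\mu_H.
\]
This signed measure charges no exceptional set. It has finite variation on each compact set $K$ by the Cauchy--Schwarz inequality, since $(e^{F+[w]}-1)^2\le C(F_1+F_2+[w]^2)$ is $J$-integrable on $K\times E$. (For $[w]^2$, use $w\in\F_\loc$ on $K\times G$, where $G\supset K$ is open and relatively compact, and $J(K\times G^c)<\infty$ on the rest.)

For $g\in\F_{b,c}$ we have
\[
[e^{2w}g]\,e^{F-w(x)-w(y)}=[g]+g(x)\big(e^{F+[w]}-1\big)-g(y)\big(e^{F-[w]}-1\big).
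\]
With the Leibniz and chain rules and the symmetry of $J$, this gives $\E^w(f,e^{2w}g)=\E(f,g)+\int g\,\dd\gamma$. Testing \eqref{res} with $e^{2w}g$ therefore yields
\[
\E(f,g)=\int_Eg\,\dd\eta,\qquad\eta:=(\psi-\alpha f)\m-f\kappa-\gamma.
\]
By {\bf (P3)}, $f(X)=f(X_0)+M^f-A^\eta$ on $[0,\zeta[$.

Write $\doteq$ for equality modulo local martingales on $[0,\zeta[$. The jumps of $M^f$ are $-[f](X_{t-},X_t)$. So the definition of a $w$-density, {\bf (P2)} and the L\'evy system formula give $\dd[L,M^f]\doteq-L\,\dd A^\gamma$ for the quadratic covariation. When we integrate by parts, $\gamma$ cancels:
\[
\dd\big(Lf(X)\big)\doteq-L\,\dd A^\eta-L\,\dd A^\gamma=L\,(\alpha f-\psi)(X)\,\dd t+Lf(X)\,\dd A^\kappa.
\]
Thus $\dd(e^{-\alpha t}W_tf(X_t))\doteq-e^{-\alpha t}W_t\psi(X_t)\dd t$. For q.e.\ $x$ and a reducing sequence $S_n\uparrow\zeta$, we obtain
\begin{equation}\label{stopped}
f(x)=\EE_x\big[e^{-\alpha S_n}W_{S_n}f(X_{S_n})\big]+\EE_x\int_0^{S_n}e^{-\alpha t}W_t\psi(X_t)\,\dd t.
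\end{equation}
Drop the first term on the right and let $n\to\infty$.

(2) Now $\E^{w,\kappa}$ is a Dirichlet form, so the solution $f$ of \eqref{res} is non-negative and bounded. By {\bf (P2)}, $e^{-\alpha S_n}f(X_{S_n})\to0$ boundedly. The variables $W_{S_n}$ are uniformly integrable. Hence the first term on the right of \eqref{stopped} tends to $0$, and $f=G^W_\alpha\psi$ q.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
(a)$\Rightarrow$(b). Fix $0<\lambda<\lambda^\Q(\om_1)$. By \eqref{Q}, for $f\in e^u\Core$,
\begin{equation}\label{coercive}
(1+\lambda^{-1})\,\E^{u,-\om}(f,f)\ge\E^{u,-\om}(f,f)+\int_Ef^2e^{-2u}\dd\om_1\ge\E^u(f,f)\ge c\,\E(f,f).
\end{equation}
(If the integral vanishes, the first inequality follows from the second.) For $g\in\F_{b,c}$, the product rule and {\bf (P1)} give
\[
\E(e^ug,e^ug)\le C\E(g,g)+C\int_Eg^2\dd\mu_{\br u}\le C\E(g,g).
\]
So the closure of $e^u\Core$ in $\F$ contains $e^u\F_{b,c}=\F_{b,c}$, and \eqref{coercive} holds for all $f\in\F$.

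Consequently, for $\alpha>0$ the functional
\[
f\mapsto\E^{u,-\om}(f,f)+\alpha(f,f)_{\m_u}-2(g_0,f)_{\m_u}
\]
has a unique minimizer $f_\alpha\in\F$. It solves \eqref{res} with $w=u$, $\kappa=-\om$ and $\psi=g_0$. Replacing $f$ by $|f|$ does not increase the functional, so $f_\alpha\ge0$. By \eqref{trans}, \eqref{coercive} and \eqref{res},
\[
(g_0,f_\alpha)_{\m_u}^2\le C\E(f_\alpha,f_\alpha)\le C\E^{u,-\om}(f_\alpha,f_\alpha)\le C(g_0,f_\alpha)_{\m_u},
\]
with constants independent of $\alpha$. Lemma \ref{ito}(1) with $L=Y$ and $W=Z$ gives $G^Z_\alpha g_0\le f_\alpha$, so $(g_0,G^Z_\alpha g_0)_{\m_u}\le C$. Let $\alpha\downarrow0$. As $u$ is bounded, we get $R^Ag_0<\infty$ $\m$-a.e. Since $g_0>0$, (b) follows.

\medskip
(b)$\Rightarrow$(c) is Proposition \ref{gauge}.

\medskip
\emph{The process $\wt\X$.} Assume (c). By Lemma \ref{logh} and {\bf (P4)}, $w=u-\log h$ is a bounded, Borel, quasi-continuous element of $\F_\loc$. By \eqref{mart},
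\[
L_t:=Z_t\frac{h(X_t)}{h(X_0)}=e^{w(X_0)-w(X_t)}e^{A_t}
\]
is a c\`adl\`ag uniformly integrable martingale. We have $\log L=\log Z+\log h(X)-\log h(X_0)$. So, by {\bf (P2)} and {\bf (P4)}, $\log L$ has continuous martingale part $-M^{u,c}+M^{\log h,c}$ and jumps $F+[u]-[\log h]$. That is, $L$ is a $w$-density.

Define $\wt\PP_x:=h(x)^{-1}Z_\infty\cdot\PP_x$. This probability is equivalent to $\PP_x$ and has density $L_t$ on $\mathscr M_t$. The strong Markov property is preserved because $Z$ is multiplicative, and the path properties are preserved by equivalence. We obtain a Hunt process $\wt\X$ with transition function $f\mapsto e^wP^A_t(e^{-w}f)$. By Lemma \ref{ito}(2) with $\kappa=0$, its resolvent is that of $(\E^w,\F)$ on $L^2(E;\m_w)$. Hence $\wt\X$ is $\m_w$-symmetric and has this Dirichlet form.

\medskip
(c)$\Rightarrow$(a). By \eqref{Y}, the process $W:=Ze^{-A^{\om_1}}$ satisfies
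\[
W=Ye^{-A^{\om_2}},\qquad W\,\frac{h(X)}{h(X_0)}=Le^{-A^{\om_1}}.
\]
Both processes are dominated by a multiple of $L$, so Lemma \ref{ito}(2) applies to each. It shows that $G^W_\alpha$ is the resolvent of $\E^{u,\om_2}$ on $L^2(E;\m_u)$, and that $\psi\mapsto h^{-1}G^W_\alpha(h\psi)$ is the resolvent of $\E^{w,\om_1}$ on $L^2(E;\m_w)$. Multiplication by $h$ is a unitary map from $L^2(E;\m_w)$ to $L^2(E;\m_u)$. Therefore
\[
\E^{u,\om_2}(hg,hg)=\E^{w,\om_1}(g,g),\qquad g\in\F.
\]
Take $g=e^wf$ with $f\in\Core$, so that $hg=e^uf$, and subtract $\int f^2\dd\om_1$ from both sides. By \eqref{Q} and {\bf (P1)},
\[
\Q(f,f)=\E^w(e^wf,e^wf)\ge c\,\E(e^wf,e^wf)\ge c\int_Ef^2\dd\om_1.
\]
This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1), (2): Take $w$ and $\wt\X$ from Theorem \ref{equiv}. The form $\E^w$ is comparable with $\E$. So {\bf (A.1)}, respectively {\bf (A.2)}, provides a kernel $\wt p_t$ of $\wt\X$ with respect to $\m_w$ that satisfies the required bounds. Then
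\[
p^A_t(x,y):=e^{-w(x)}\,\wt p_t(x,y)\,e^{-w(y)}
\]
is a kernel of $(P^A_t)$ with respect to $\m$, in the strict sense whenever $\wt p_t$ is. It satisfies the same bounds because $w$ is bounded.

(3): If $p^A\lesssim p$, then $R^Ag_0\le CRg_0<\infty$ $\m$-a.e.\ by \eqref{trans}. So condition (b) of Theorem \ref{equiv} holds, and $\lambda^\Q(\om_1)>0$. In the situation of the last sentence, $p^A\lesssim\phi_2\lesssim\phi_1\lesssim p$; see Remark \ref{reading}(ii).
\end{proof}

\section{Examples: monotone profiles}\label{examples}

The two sides of a Gaussian estimate usually have different constants in the exponent. So the same type of estimate for $p^A$ does not directly give $p^A\lesssim p$. Condition (b) still applies, and monotonicity of the profile is all that is needed.

\begin{cor}\label{monotone}
Suppose that $b_1(t,\cdot)$ is non-increasing for each $t$, and that $(P^A_t)$ has a kernel in the strict sense. If $\phi_1\precsim p$ and $p^A\precsim\phi_1$ on $[0,\infty[^{\,2}$, with any dilation constants, then $\lambda^\Q(\om_1)>0$.
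\end{cor}

\begin{proof}
The function $\Gamma(x,r):=\int_0^\infty a_1(t,x)b_1(t,r)\dd t$ is non-increasing in $r$. By \eqref{trans} and the lower bound for $p$, for $\m$-a.e.\ $x$ we have $\Gamma(x,c_1d(x,y))<\infty$ for $\m$-a.e.\ $y$. Fix such an $x$. Every ball about $x$ has positive measure, so $\Gamma(x,r)<\infty$ for all $r>0$, and also for $r=0$ if $\m(\{x\})>0$. Hence
\[
\int_0^\infty p^A_t(x,y)\,\dd t\le C\,\Gamma(x,c\,d(x,y))<\infty\qquad\text{for $\m$-a.e.\ }y.
\]
This is condition (b) of Theorem \ref{equiv}.
\end{proof}

Suppose, then, that {\bf (A.2)} holds on $[0,\infty[^{\,2}$ with a single monotone profile $\phi_1=\phi_2=\phi$. The perturbed semigroup has a kernel in the strict sense with $\phi\precsim p^A\precsim\phi$ if and only if $\lambda^\Q(\om_1)>0$. This applies to the Li--Yau profile and to the stable-like profile on $\mathbb R^n$,
\[
\frac{e^{-d(x,y)^2/t}}{\m(B(x,\sqrt t))}\qquad\text{and}\qquad t^{-n/\beta}\wedge\frac{t}{|x-y|^{n+\beta}}\quad(0<\beta<2\wedge n).
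\]
Classes of processes satisfying {\bf (A.1)} or {\bf (A.2)} are collected in \cite[Section 5]{KKK}.

\end{document}
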